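\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\title{On exact ground states of the random-field Potts model in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Much of what is known about random-field magnets comes from their ground states. For the random-field Potts model with $q\ge3$ states these are {\em NP\/} hard to compute, and numerical work relies on two approximate techniques, graph cuts with repeated runs and tree-reweighted message passing. Here we give an exact algorithm. For coupling $J$ and Gaussian fields of strength $\Delta$ in $d\ge2$ dimensions, we prove that its expected run time is linear in the number $N$ of spins whenever $dJ/\Delta\le\sqrt{2\ln q}-C_d$. For large $q$ this is the whole disordered regime, up to a window of vanishing relative width. For fixed $q$ the run time is linear at strong disorder, for instance at $\Delta\ge6J$ for $q=3$ on the square lattice. We also prove limits on the established methods. At every disorder strength, graph cuts leave an extensive error unless the number of runs is exponential in $N$, and the lower bound from message passing has an extensive gap. For large $q$, graph cuts can miss the optimum by a factor arbitrarily close to their worst-case guarantee of two, on samples that the new algorithm solves exactly.
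\end{abstract}

\section{Introduction}

Quenched disorder creates many metastable states in magnetic systems and makes them hard to equilibrate in simulations \cite{young}. For random-field systems a successful alternative is to compute ground states by combinatorial optimization \cite{hartmann}. The random-field Ising model is the ideal case, since its ground state is a minimum cut in an auxiliary network and can be found in polynomial time \cite{dauriac}.

For the {\em random-field Potts model\/} (RFPM) with $q\ge3$ states the general problem is {\em NP\/} hard \cite{boykov}, and approximations are used instead. The main ones are the {\em graph-cut\/} (GC) method of $\alpha$-expansion \cite{boykov,kumar18} and {\em sequential tree-reweighted message passing\/} (TRW-S) \cite{kolmogorov}. Kumar and Weigel \cite{kumar20} compared them numerically in two dimensions and found GC better at short run times and TRW-S better at long ones. They observed that GC converges as the number $n$ of independent runs grows, and asked for a comparable parameter for TRW-S. They later developed an empirical power-law extrapolation in $n$ \cite{kumar22}, which underlies studies of the three-dimensional model \cite{kumar3d,kumar4}.

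Several rigorous results bear on this problem. The cost found by $\alpha$-expansion is at most twice the optimum \cite{boykov}, and the method is exact on sufficiently stable instances \cite{lang}. Cutting the lattice into blocks of side $\ell$ gives an error $O(1/\ell)$ per spin \cite{baker,jung,bansal}. Dead-end elimination \cite{desmet} and auxiliary cut problems \cite{kovtun,shekh11,shekh14} can certify parts of a ground state, and an exact solver can be confined to the remainder \cite{combilp}. For binary variables, strong random fields are known to permit efficient approximation of optima \cite{gamarnik} and of partition functions \cite{helmuth}. For spin glasses in a field, Zintchenko {\em et al.\/} \cite{zintchenko} gave scaling arguments and numerical evidence that an exact patchwise solver takes polynomial time. None of these works bounds the time needed to solve typical RFPM samples exactly.

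In the present note we prove such bounds. Our algorithm combines label elimination with an exact treatment of the remaining clusters, in the spirit of the works just cited. The new point is how far this can be pushed: the disorder strength it needs {\em decreases\/} with $q$, as $dJ/\sqrt{2\ln q}$, which is where the ground state changes from locally ordered to disordered. We then compare it with GC and TRW-S by proving lower bounds on their errors.

\section{Model and methodology}

We consider the RFPM \cite{blankschtein} on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$, $L\ge4$ and $N=L^d$ sites,
\begin{equation}
\mathcal H=-J\sum_{\langle ij\rangle}\delta_{s_i,s_j}-\sum_i h_i^{s_i},\qquad s_i\in\{0,\dots,q-1\}.
\end{equation}
The fields $h_i^\alpha$ are independent normal variables of mean zero and standard deviation $\Delta$. We set $J=1$, write $[\,\cdot\,]$ for the disorder average, and count operations on real numbers at unit cost. For a function $v$ on sites, $v(A)$ denotes its sum over $A$.

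The label with the largest field at site $i$, which is almost surely unique, is called {\em preferred}. The {\em deficit\/} of label $\alpha$ is $\phi_i^\alpha=\max_\beta h_i^\beta-h_i^\alpha$. Up to an additive constant, $\mathcal H$ equals the nonnegative cost
\begin{equation}
E(s)=U(s)+\sum_i\phi_i^{s_i},
\end{equation}
where $U(s)$ counts the broken bonds, i.e., those with $s_i\ne s_j$. Its minimum is $E_0$. A site is {\em pinned\/} if all labels but the preferred one have deficit above $2d$. Giving a pinned site its preferred label lowers the cost whatever its neighbors do.

In GC, an $\alpha$-expansion relabels to $\alpha$ the set of sites that lowers the cost the most. A run starts from a uniformly random configuration and cycles through $\alpha=0,\dots,q-1$ until no move helps. The best of $n$ runs is returned. TRW-S produces a configuration together with a lower bound $E_b$. This bound is a dual value of the linear program \cite{wainwright,kolmogorov}
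\begin{equation}
E_{\rm LP}=\min_\mu\Big\{\sum_{i,\alpha}\phi_i^\alpha\mu_i^\alpha+\sum_{\langle ij\rangle}\Big(1-\sum_\alpha\min(\mu_i^\alpha,\mu_j^\alpha)\Big)\Big\},
\label{lp}
\end{equation}
where each $\mu_i$ is a probability vector. Hence $E_b\le E_{\rm LP}\le E_0$ after any number of iterations. The program is exact on trees \cite{wainwright}. The accuracy used in Ref.~\cite{kumar20} is the gap $E-E_b$ divided by an extensive normalization, and we work with the gap itself.

The new algorithm has two steps and an integer parameter $R$ with $1\le R\le L/4$.

\medskip\noindent{\em Step 1: elimination.}
Partition $\Lambda$ into a grid of blocks with sides in $[R,2R)$. For a block $B$, let $V=V(B)$ be the box obtained by adding $R$ layers on every side. For $A\subset V$, let $b(A)$ count the bonds that have at least one end in $A$ and both ends in $A\cup V^c$, and put
\begin{equation}
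f^\alpha(A)=b(A)-\phi^\alpha(A).
\end{equation}
Maximizing $f^\alpha$ is a ferromagnetic Ising problem. In particular $f^\alpha$ is supermodular and has a largest maximizer $S_B^\alpha$, which one minimum cut finds in time $O(|V|^3)$ \cite{hartmann}. Call a site $i\in B$ {\em decided\/} if it belongs to $S_B^\alpha$ for no label other than its preferred one.

The following lemma shows that decided sites carry their preferred labels in every ground state. Its proof is the supermodularity argument used for Kovtun's auxiliary problems \cite{kovtun,shekh11}, applied here to exclude a label.

\begin{lemma}\label{elim}
If $s$ is a ground state, then $Y=\{i\in V:s_i=\alpha\}$ is contained in $S=S_B^\alpha$.
\end{lemma}
\begin{proof}
Give every site of $Y\setminus S$ its preferred label. This saves the deficit $\phi^\alpha(Y\setminus S)$. Every bond that becomes broken touches $Y\setminus S$ and joined two sites of label $\alpha$, so it is counted in $b(Y)$ but not in $b(Y\cap S)$. The cost therefore changes by at most $f^\alpha(Y)-f^\alpha(Y\cap S)$, and this must be nonnegative. By supermodularity,
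\[
f^\alpha(Y\cup S)-f^\alpha(S)\ge f^\alpha(Y)-f^\alpha(Y\cap S)\ge0 .
\]
Since $S$ is the largest maximizer, $Y\subset S$.
\end{proof}

\noindent{\em Step 2: exact solution.}
Fix the decided sites. The connected clusters of undecided sites are then independent problems. We solve a cluster of $k$ sites by whichever of two methods has the smaller time bound.

In the first, we compute for each nonempty subset $A$ of the cluster the number $w(A)$, the minimum over $\alpha$ of $\phi^\alpha(A)$ minus the number of bonds inside $A$ or from $A$ to decided sites of label $\alpha$. Minimizing $\sum w(A)$ over partitions of the cluster gives an optimal labeling. Dynamic programming over subsets does this in total time $O(qk2^k+3^k)=O(q4^k)$.

In the second, we put $r=\lceil k^{1/(d+1)}\rceil$ and delete the sites having some coordinate congruent to a fixed offset modulo $r$. For the best offset at most $dk/r$ sites are deleted, and the remaining pieces have at most $(2r)^d$ sites each. For each labeling of the deleted sites we solve the pieces by enumeration. This takes time $\exp O(k^{d/(d+1)}\ln q)$.

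\medskip\noindent{\em Step 2 with a cutoff.}
To bound the run time in advance, choose $\ell\le L$ and solve only clusters of at most $\ell$ sites in this way. Let $N_\ell$ be the number of sites in larger clusters. Inside those, remove the bonds crossing a grid of hyperplanes of spacing $\ell$, as in Refs.~\cite{baker,jung,bansal}. The best offset removes at most $dN_\ell/\ell$ bonds. The resulting pieces fit into boxes of side $2\ell$ and are solved by transfer matrices, in total time $Nq^{O(\ell^{d-1})}$. The minimal cost without the removed bonds is a lower bound $E_b$, and the true cost $E$ of the minimizer obeys
\begin{equation}
E_b\le E_0\le E\le E_b+dN_\ell/\ell .
\label{gap}
\end{equation}

\section{Analytical results}

Throughout, $a=\sqrt{2\ln q}$ and $g=h/\Delta$. We use three standard facts.
\begin{itemize}
\item At most $(2de)^k$ connected sets of $k$ sites contain a given site.
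\item The $d$ coordinate projections of a set of $k$ sites have total size at least $dk^{1-1/d}\ge d\sqrt k$, by the Loomis--Whitney inequality \cite{loomis}.
\item If $F$ is a maximum of centered, jointly Gaussian variables with variances at most $\sigma^2$, then $F-[F]$ is sub-Gaussian with parameter $\sigma$. In particular $P(F>[F]+\sigma y)\le e^{-y^2/2}$. The maximum of $m$ centered sub-Gaussian variables with parameter $\sigma$ has mean at most $\sigma\sqrt{2\ln m}$ \cite{blm}.
\end{itemize}

We begin with the run time. By Lemma~\ref{elim}, the algorithm without a cutoff returns a ground state on every sample.

\begin{theorem}\label{main}
(a) There is a constant $C_d$ with the following property. If
\begin{equation}
d/\Delta\le\sqrt{2\ln q}-C_d ,
\label{cond}
\end{equation}
$R=\lceil a^2\rceil$ and $L\ge4R$, then the expected run time is $O(Nq(\ln q)^{2d})$, with an implied constant depending only on $d$.

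(b) Let $m_q$ be the mean of the maximum of $q$ standard normal variables, $p_c$ the site percolation threshold of $\mathbb Z^d$, and $t=2d/\Delta$. If $\exp(-m_qt-t^2/2)>1-p_c$, then the expected run time with $R=1$ is $O(N)$ at fixed $d,q,\Delta$. For $d=2$ and $q=3$ this covers all $\Delta\ge6$.

In both cases the algorithm with cutoff $\ell$ has $[E-E_b]=O(Ne^{-c\ell})$ for some $c>0$.
\end{theorem}

\begin{proof}[Proof of (a)]
Write $C=C_d\ge24$, and note that (\ref{cond}) forces $a>C$. Step 1 takes time $O(NqR^{2d})$, so the task is to bound the cluster sizes. Call a block $B$ {\em low\/} if $\max_\beta g_j^\beta<a-1$ at some site $j\in V(B)$. For a connected set $A$, call the pair $(A,\alpha)$ {\em heavy\/} if
\[
g^\alpha(A)\ge a\sqrt{|A|}+C|A|/4 .
\]

{\em Every undecided site has a witness.} Let $i\in B$ be undecided and suppose $B$ is not low. Then $i\in S_B^\alpha$ for a label with $\phi_i^\alpha>0$. Let $A$ be the component of $S_B^\alpha$ containing $i$, and $k=|A|$. We claim that $(A,\alpha)$ is heavy. Since $f^\alpha$ is additive over components, $f^\alpha(A)\ge0$, i.e., $b(A)\ge\phi^\alpha(A)>0$. Together with (\ref{cond}) this gives
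\begin{equation}
g^\alpha(A)\ge k(a-1)-(a-C)\,b(A)/d .
\label{basic}
\end{equation}
For each axis, split $A$ into maximal segments parallel to it.

If $A$ has no neighbor outside $V$, then $k\ge2$, and $b(A)$ is $dk$ minus the total number of segments. Hence $b(A)\le d(k-\sqrt k)$, and (\ref{basic}) yields
\[
g^\alpha(A)\ge a\sqrt k+(C-1)k-C\sqrt k\ge a\sqrt k+Ck/4 ,
\]
where we used $\sqrt k\le k/\sqrt2$ and $C\ge24$.

Otherwise $A$ connects $B$ to the outermost layer of $V$, so $k>R\ge a^2$. A segment of $m$ sites contributes at most $m$ bonds to $b(A)$, unless it spans $V$. In that case it contributes $m+1$, and $m\ge3R$. Thus $b(A)\le dk(1+1/(3R))$, and (\ref{basic}) yields
\[
g^\alpha(A)\ge(C-2)k\ge a\sqrt k+Ck/4 ,
\]
because $a\sqrt k\le k$. This proves the claim. The {\em witness\/} of $i$ is its block if that is low, and otherwise such a pair $(A,\alpha)$. The size of a witness is $|B|$ or $|A|$, respectively.

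{\em Witnesses are unlikely.} Put $\theta=C^2/64$. A pair with $|A|=k$ is heavy with probability at most
\[
\exp\!\big(-(a+C\sqrt k/4)^2/2\big)\le q^{-1}e^{-2\theta k}.
\]
The factor $q^{-1}$ pays for the sum over labels, so for large $C$
\begin{equation}
\sum_\alpha\sum_{A\ni i}e^{\theta|A|}P\big((A,\alpha)\text{ heavy}\big)\le\sum_{k\ge1}(2de^{1-\theta})^k\le1 .
\label{heavy}
\end{equation}
Integrating the normal density over $[a-1,a-\frac12]$ shows $P(g_j^\beta\ge a-1)\ge e^{a/2}/(6q)$. Therefore
\begin{equation}
P\big(\max_\beta g_j^\beta<a-1\big)\le\exp(-e^{a/2}/6).
\label{max}
\end{equation}
Now $\theta\le a^2/64$, $R\le a^2+1$ and $a>C$. For large $C$ it follows that
\begin{equation}
e^{\theta|B|}P(B\text{ low})\le(4R)^d\exp\!\big(\theta(2R)^d-e^{a/2}/6\big)\le1 .
\label{low}
\end{equation}

{\em Clusters are small.} Each box $V(B)$ meets fewer than $5^d$ others. We can therefore divide the blocks into $5^d$ classes so that boxes in one class are disjoint. Suppose that all $k$ sites of a given set $K$ are undecided. Then at least $k'=k/(2\cdot5^d)$ of them lie in blocks of one class and have witnesses of one kind, low or heavy.

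These witnesses have total size at least $k'$, and distinct ones can be assigned to distinct sites of $K$ that they contain. They also concern disjoint sets of Gaussian variables. Indeed, the boxes are disjoint, and two distinct pairs from one box have different labels or disjoint sets. The events that they are low, or heavy, are thus independent. Summing over all families with these properties and using (\ref{heavy}) and (\ref{low}), we find
\[
P(\text{all sites of }K\text{ undecided})\le2\cdot5^d\,e^{-\theta k'}\prod_{i\in K}(1+1).
\]
Let $K_i$ be the undecided cluster of site $i$. Summing over connected sets $K\ni i$ gives, for $C$ large enough in terms of $d$,
\begin{equation}
P(|K_i|\ge k)\le2\cdot5^d(4de)^k\,e^{-\theta k/(2\cdot5^d)}\le8^{-k}\qquad(k\ge1).
\label{tail}
\end{equation}
The expected time of Step 2 is therefore $O(Nq\sum_k4^k8^{-k})=O(Nq)$. The bound on the gap follows from (\ref{gap}) and $[N_\ell]\le N8^{-\ell}$.
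\end{proof}

\begin{proof}[Proof of (b)]
Pinned sites are decided, since removing a site with $\phi_i^\alpha>2d$ from a set increases $f^\alpha$. Let $\Phi$ be the normal distribution function and $M$ the maximum of $q$ standard normal variables. By Jensen's inequality,
\begin{equation}
P(i\text{ pinned})=q\int\Phi'(y+t)\Phi(y)^{q-1}\,dy=\big[e^{-tM-t^2/2}\big]\ge e^{-m_qt-t^2/2}.
\label{pin}
\end{equation}
The unpinned sites thus form an independent site percolation of density below $p_c$. Its cluster size has an exponential tail on $\mathbb Z^d$ \cite{antunovic}. The same bound holds on the torus, because the exploration of a cluster lifts injectively to the covering lattice \cite{benjamini}. The second method of Step 2 takes time $e^{o(k)}$, so the expected time per site is bounded. The bound on the gap follows as before.

For $q=3$ we have $m_3=3/(2\sqrt\pi)$. If $d=2$ and $\Delta\ge6$, the right-hand side of (\ref{pin}) exceeds $0.455$, whereas $p_c\ge0.556$ \cite{berg}.
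\end{proof}

Together, the two parts give linear time for all $q$ once $\Delta\ge c_d/\sqrt{\ln q}$, with a suitable constant $c_d$. In particular, any fixed $\Delta>0$ is covered when $q$ is large. The single-site criterion in (b) needs $\Delta$ of order $\sqrt{\ln q}$, so the cuts of Step 1 gain a factor of order $\ln q$.

The next statement shows that (\ref{cond}) reaches the edge of the disordered regime.

\begin{proposition}\label{edge}
Let $u=U/(dN)$ be the fraction of broken bonds in the ground state, and $x=d/\Delta-a$. If $x\le-C_d$ and $L\ge4\lceil a^2\rceil$, then $[u]\ge3/4-1/q$. If $x>0$, then $[u]\le(\sqrt{2d\ln2}+a/\sqrt L)/x$.
\end{proposition}
\begin{proof}
An unbroken bond has an undecided end or two ends with the same preferred label. The first claim follows from (\ref{tail}) with $k=1$.

For the second, split a configuration into connected domains $A$ of constant label, and let $\partial A$ be the set of bonds leaving $A$. A domain with fewer than $L$ sites contains no full lattice line, so $|\partial A|\ge2d\sqrt{|A|}$. Since $\sum|\partial A|=2U$, we obtain $\sum\sqrt{|A|}\le U/d+N/\sqrt L$.

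For a fixed partition, $F=\sum_A\max_\alpha g^\alpha(A)$ has mean at most $a\sum\sqrt{|A|}$ and is a maximum of Gaussian variables of variance $N$. There are at most $2^{dN}$ partitions into connected domains, so the largest value of $F-[F]$ has mean at most $N\sqrt{2d\ln2}$. Comparing the ground state with the uniform state of label $0$ gives $U/\Delta\le F-g^0(\Lambda)$ for its partition. Averaging,
\[
[U]/\Delta\le a[U]/d+aN/\sqrt L+N\sqrt{2d\ln2},
\]
which is the claim.
\end{proof}

The change from mostly broken to mostly unbroken bonds thus takes place within $|x|=O(1)$. This is a window of relative width $O(1/\sqrt{\ln q})$ around $\Delta=d/\sqrt{2\ln q}$.

We now turn to the established methods. On the disordered side of this window, GC can fail completely.

\begin{theorem}\label{two}
Let $d=2$, fix $2<\lambda<4$, and put $\Delta=\lambda/a$. Let $q,L\to\infty$ with $\ln L=o(a)$, and let $n=q^{o(1)}$. With probability tending to one, all $n$ runs of GC end in a uniform configuration of cost at least $(\lambda-o(1))N$, whereas $E_0\le2N$.
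\end{theorem}

The ratio of the costs is at least $\lambda/2-o(1)$, which approaches the worst-case bound of Ref.~\cite{boykov} as $\lambda\to4$. For $L\ge4\lceil a^2\rceil$, Theorem~\ref{main}(a) applies to the same samples.

\begin{proof}
The preferred labels have cost at most $2N$. To follow a run, define the seminorm
\[
X(v)=\max_{\emptyset\ne A\ne\Lambda}\frac{\big|v(A)-|A|\,v(\Lambda)/N\big|}{|\partial A|}.
\]
For $v=g^\alpha$, the expression inside the modulus has variance $|A|(1-|A|/N)$. The isoperimetric inequality on the torus \cite{bollobas} states that $|\partial A|\ge\min(4\sqrt{|A|},4\sqrt{N-|A|},2L)$. Each ratio therefore has variance at most $1/16$, and
\begin{equation}
P\big(X(g^\alpha)>[X(g^\alpha)]+y/4\big)\le e^{-y^2/2}.
\label{conc}
\end{equation}
To bound the mean, solve $\sum_{j\sim i}(\psi_i-\psi_j)=g_i^\alpha-g^\alpha(\Lambda)/N$. Summing over $i\in A$ shows that $X(g^\alpha)\le\max_{\langle ij\rangle}|\psi_i-\psi_j|$. Each difference is Gaussian with variance at most $N^{-1}\sum\omega^{-1}=O(\ln L)$, where $\omega$ runs over the nonzero eigenvalues of the lattice Laplacian. Hence $[X(g^\alpha)]=O(\ln L)=o(a)$.

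All further estimates hold with probability tending to one. Taking $y=a+1$ in (\ref{conc}) gives $X(h^\alpha)\le\lambda/4+o(1)$ for all $\alpha$. Call $\beta$ a {\em record\/} if $h^\beta(\Lambda)>h^\gamma(\Lambda)$ for all $\gamma<\beta$. The mean number of records is at most $1+\ln q$, and the variables $X(h^\beta)$ are independent of the totals $h^\gamma(\Lambda)$. Taking $y=\sqrt a$ therefore gives $X(h^\beta)=o(1)$ for all records.

Since $nN=q^{o(1)}$, no initial configuration uses label $0$ or has an unbroken bond, and the fields of its labels and of label $0$ are uniformly $o(1)$. Leaving $k$ sites out of the first expansion leaves at least $2k$ bonds broken and gains only $o(k)$ in field energy. So the first move produces the uniform state of label $0$, which is a record.

Suppose now that the state is uniform and its label $\beta$ is a record. Put $v=h^\alpha-h^\beta$. If the $\alpha$-expansion selects a set $A\ne\emptyset,\Lambda$, comparison with these two alternatives gives
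\[
v(A)\ge|\partial A|,\qquad v(A)-v(\Lambda)\ge|\partial A| .
\]
Combining them with weights $1-|A|/N$ and $|A|/N$ gives $X(v)\ge1$. This contradicts $X(v)\le\lambda/4+o(1)$. The state thus stays uniform, moves from record to record, and stops at the last one.

Finally, (\ref{max}) gives $\max_\beta h_i^\beta\ge\Delta(a-1)$ at all sites, while $\max_\alpha h^\alpha(\Lambda)\le\Delta(a+1)L$. The cost of a uniform state is therefore at least $(\lambda-o(1))N$.
\end{proof}

Theorem~\ref{two} restricts the system size in terms of $q$. The last result has no such restriction and holds at every disorder strength.

\begin{theorem}\label{floor}
For $d\ge2$, $q\ge3$ and $\Delta>0$ there are $c_1,c_2>0$, independent of $L$, such that:

(a) With probability at least $1-e^{-c_1N}$, the best of $n\le e^{c_1N}$ runs of GC has $E-E_0\ge c_1N$.

(b) With probability at least $1-e^{-c_2N}$, we have $E_0-E_{\rm LP}\ge c_2N$. The gap of TRW-S is then at least $c_2N$ after any number of iterations.

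(c) As $\Delta\to\infty$ at fixed $d$ and $q$, one can take $c_1$ of order $\Delta^{-2}$ and $c_2$ of order $\Delta^{-4}$. These orders are sharp: $[E-E_0]=O(N\Delta^{-2})$ for a single run, and $[E_0-E_{\rm LP}]=O(N\Delta^{-4})$.
\end{theorem}

\begin{proof}
The lattice contains $m\ge N/7^d$ disjoint cubes of side $4$. In each we select two or four central sites, whose other neighbors lie in the same cube, and require these other neighbors to be pinned. The {\em effective field\/} $\tilde h_i^\alpha$ at a central site is $h_i^\alpha$ plus the number of these neighbors of $i$ that prefer $\alpha$.

(a) Take two adjacent central sites $i,j$. Require that $\tilde h_i^1-\tilde h_i^0$ and $\tilde h_j^2-\tilde h_j^0$ lie in $(2/3,5/6)$. At both sites, require every remaining label to have effective field more than $2$ below that of label $0$. Call the cube a {\em trap\/} for a run if, in addition, the run starts with $s_i=s_j=0$ and with the pinned neighbors at their preferred labels. For one run, the cubes are traps independently with some probability $p>0$.

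No optimal expansion moves a pinned site away from its preferred label. Changing one of $s_i,s_j$ breaks a bond and gains less than $5/6$. Changing both to the same label gains less than $5/6-2$. So the trap persists. Yet setting $(s_i,s_j)=(1,2)$ lowers the cost by more than $1/3$, and these savings add over cubes.

By the Chernoff bound, a run has at least $mp/2$ traps except with probability $e^{-mp/8}$. A union bound over runs proves (a) with $c_1=p/(16\cdot7^d)$.

(b) Take a central plaquette and assign to its sites, in cyclic order, the label pairs $\{0,1\}$, $\{1,2\}$, $\{2,0\}$, $\{0,1\}$. At each site, require the two assigned effective fields to differ by less than $1/8$ and to exceed all others by more than $2$. This has some probability $p'>0$.

Define the score of the plaquette as its number of unbroken bonds minus the deficits of its labels, measured with effective fields. Three unbroken bonds force four equal labels, and no label is assigned to all four sites. Using an unassigned label costs more than $2$. Hence every labeling scores at most $2$. In (\ref{lp}), weights $1/2$ on the assigned labels score at least
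\[
\tfrac12+\tfrac12+\tfrac12+1-4\cdot\tfrac1{16}=\tfrac94 .
\]
Making this replacement in the ground state gains at least $1/4$ per such cube. The Chernoff bound proves (b) with $c_2=p'/(8\cdot7^d)$.

(c) The two constructions confine two and four field differences, respectively, to intervals of fixed length. Their other conditions have probability bounded below as $\Delta\to\infty$. So $p$ and $p'$ are of order $\Delta^{-2}$ and $\Delta^{-4}$.

For the upper bounds, (\ref{pin}) shows that a site is unpinned with probability $O(1/\Delta)$. Single-site changes are expansions. At the end of a run, therefore, pinned sites have their preferred labels, isolated unpinned sites are labeled optimally, and no chosen label has deficit above $2d$. The other sites have density $O(\Delta^{-2})$, and each contributes at most $4d$ to $E-E_0$.

In (\ref{lp}), moving a weight $\eta>0$ at a pinned site to its preferred label saves more than $2d\eta$ and costs at most $2d\eta$. The program thus splits over clusters of unpinned sites. It is exact on clusters of at most three sites, which are trees. On any other cluster its gap is at most the number of internal bonds. Sites in those clusters have density $O(\Delta^{-4})$.
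\end{proof}

Part (c) is a rigorous counterpart, at strong disorder, of the long-time ranking found in Ref.~\cite{kumar20}: the relaxation behind TRW-S is more accurate than GC by a factor of order $\Delta^2$. Parts (a) and (b) also complete the comparison at arbitrary $\Delta$. Take $R=1$ and a fixed cutoff $\ell>d/\min(c_1,c_2)$. By (\ref{gap}), our algorithm then runs in time $O(N)$ and certifies a gap that, with probability tending to one, is smaller than both the gap of TRW-S and the error of GC with $e^{c_1N}$ runs.

\section{Summary and conclusions}

We have shown that exact ground states of the Gaussian RFPM can be computed in expected linear time for $\Delta\ge c_dJ/\sqrt{\ln q}$. For large $q$, this extends down to the crossover at $\Delta\simeq dJ/\sqrt{2\ln q}$. By contrast, the convergence of GC as $n\to\infty$ requires $\ln n$ of order $N$, so extrapolations from smaller $n$ cannot be uniform in the system size, and no number of iterations closes the gap of TRW-S. The cutoff $\ell$ supplies an extrapolation parameter of the kind sought in Ref.~\cite{kumar20}. Like TRW-S, it comes with a rigorous lower bound, and its gap per spin vanishes uniformly in $N$, exponentially fast in the regimes of Theorem~\ref{main}.

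These results have limits. The constant $C_d$ produced by our proof is large, so Theorem~\ref{main}(a) is an asymptotic statement. The exact linear-time bound does not reach the benchmark $q=3$, $\Delta=J$ of Ref.~\cite{kumar20}. There, Theorem~\ref{floor} is new, but the guarantee (\ref{gap}) reduces to the known one for block decomposition. Our result on TRW-S concerns its lower bound and not the configuration it proposes. We have not implemented the algorithm. Whether typical two-dimensional samples can be solved exactly in polynomial time at every disorder strength remains an open question.

\end{document}
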